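\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\F{\mathbb{F}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\HH{\mathbb{H}}
\newcommand\X{\mathfrak{X}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Newt{Newt}
\DeclareMathOperator\per{per}

\title{A Combinatorial Nullstellensatz without Coefficients}
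\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To apply the Combinatorial Nullstellensatz to a system of constraints, one must show that some coefficient of a product of polynomials survives cancellation. We prove that, in characteristic zero, this step can be replaced by a linear program, for arbitrary polynomials. If $f_1,\dots,f_m$ have degree at most $D$, and $z_i$ is any point of the Newton polytope of $f_i$, then $f_1^{p_1}\dotsm f_m^{p_m}$ has a monomial below every integer vector
\[
d\ \geq\ (p_1+1)z_1+\dots+(p_m+1)z_m+(D-1,\dots,D-1)\,.
\]
The constants do not depend on the number of variables or of factors, and no genericity is assumed. Both $p_i+1$ and $D-1$ are best possible for every $D$.

The case $D=1$ is the weighted permanent theorem, recently proved by Wu and Yang. As applications we obtain, in all degrees:

1. A Hall criterion for solving systems of polynomial inequations from lists.

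2. Nowhere-zero points of regular polynomial maps in every grid with sides $3D$.

3. A list 1-2-3 theorem with arbitrary symmetric polynomials in place of sums.

4. The permanent conjecture of Kahn and Tarsi for arrays of any dimension.
\end{abstract}

\section*{Introduction}

Suppose that we are looking for a point of a grid $\X=\X_1\times\dots\times\X_n$ at which none of the polynomials $P_1,\dots,P_m$ vanishes. Set $P:=P_1\dotsm P_m$ and $d_j:=|\X_j|-1$. By the Combinatorial Nullstellensatz \cite[Theorem~1.2]{al}, it suffices to find a monomial $X^\delta$ of top degree in $P$ with $\delta\leq d$:
\begin{equation}\label{eq.cn}
P_\delta\neq0\,,\quad \Sigma\delta=\deg(P)\,,\quad \delta\leq d
\qquad\Longrightarrow\qquad P|_\X\not\equiv0\,.
\end{equation}
Schauz \cite{sch} sharpened this implication to a formula for the coefficient. He showed that every solvable problem has an algebraic solution, and he pointed out that there is no general recipe for finding one. A main obstacle is cancellation. It is usually easy to pick one monomial from each factor so that their product lies below $d$. But that product may be absent from $P$, as $X_1X_2$ is absent from $(X_1+X_2)(X_1-X_2)$.

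We prove that, in characteristic zero, cancellation costs no more than a factor $2$ and an additive term. Let the $P_i$ have degree at most $D$, and pick a monomial $X^{z_i}$ of top degree in each of them. Then Corollary~\ref{cor.cn} gives
\begin{equation}\label{eq.new}
2(z_1+\dots+z_m)+(D-1,\dots,D-1)\ \leq\ d
\qquad\Longrightarrow\qquad P|_\X\not\equiv0\,.
\end{equation}
The other monomials of the $P_i$ are irrelevant. Every constraint may involve every variable, a situation in which greedy choice and the Local Lemma need lists that grow with $m$. For example, if $P_j$ has degree $D$ and contains $X_j^D$, for $j=1,\dots,n$, then lists of size $3D$ suffice for every $n$. The monomials may also be picked fractionally, and $p$ forbidden values of one polynomial cost only the factor $p+1$.

For linear forms this was an open problem until very recently. It contains the permanent conjecture of Kahn and Tarsi in characteristic zero, a conjecture of Saxton \cite{sax} and its weighted form due to Yu. These were proved by Wu and Yang \cite{wy}, who also derive the list 1-2-3 conjecture. They report an independent proof by Davis, which uses sheaf cohomology and integration over a torus, and a further proof in a note by Claude; we know these two only through \cite{wy}. Our starting point is taken from there. One shows that the invariant form of the torus is cohomologous to a multiple of $x^{-d}\prod_if_i^{p_i+1}$ with logarithmic poles, and compares constant terms.

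The proof in \cite{wy} rests on properties of logarithmic forms that are special to hyperplane arrangements. For hypersurfaces with arbitrary singularities, we have no control over the logarithmic forms. We therefore replace them by a truncated de~Rham complex on the formal neighborhood of the graph of $(f_1,\dots,f_m)$, in the spirit of Hartshorne \cite{har}. Its terms are sums of toric line bundles. The main new idea is a choice of these bundles (Definition~\ref{def.gamma}) for which all obstructions vanish by a convexity argument.

Section~\ref{sec.not} contains the notation, Section~\ref{sec.tor} the geometric tools and Section~\ref{sec.main} the main results. In Section~\ref{sec.app} we turn them into a Hall criterion and give first examples. Section~\ref{sec.ten} extends Schauz's matrix polynomial to higher arrays. In Section~\ref{sec.sharp} we show that the constants are optimal, and we describe the limits of the method. It says nothing about a fixed positive characteristic, and so nothing about the modular conjecture at the end of \cite{sch}.

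\section{Notation and constants}\label{sec.not}

Unless stated otherwise, $\F$ is a field of characteristic zero. As in \cite{sch}, we write $\N:=\{0,1,2,\dots\}$, $(n]:=\{1,\dots,n\}$, and $\Sigma y$ for the sum of the entries of a tuple $y$. A \emph{$d$-grid} is a product $\X=\X_1\times\dots\times\X_n\subseteq\F^n$ with $|\X_j|=d_j+1$.

Tuples are compared entry by entry. We set $\one:=(1,\dots,1)$ and $y_+:=(\max\{y_j,0\})_j$, and we denote the unit vectors by $\varepsilon_i$. The coefficient of $X^\delta$ in $P\in\F[X]:=\F[X_1,\dots,X_n]$ is $P_\delta$. If $P\neq0$, its \emph{leading form} $\bar P$ is its homogeneous part of top degree, and its \emph{Newton polytope} is
\[
\Newt(P)\ :=\ \operatorname{conv}\{\,\delta\in\N^n : P_\delta\neq0\,\}\,.
\]

\begin{definition}[Degree bounds]\label{def.e}
A tuple $e$ of $n$ positive integers is a \emph{degree bound} for $f_1,\dots,f_m\in\F[X]$ if every monomial $X^\delta$ of every $f_i$ satisfies $\sum_{j}\delta_j/e_j\leq1$. For polynomials of degree at most $D\geq1$, we may take $e=D\one$.
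\end{definition}

In this section and the next, we fix nonzero polynomials $f_1,\dots,f_m\in\C[X]$, a degree bound $e$, points $z_i\in\Newt(f_i)$, positive integers $b_1,\dots,b_m$ and a tuple $d\in\N^n$ with
\begin{equation}\label{eq.hyp}
d\ \geq\ \sum_{i\in(m]}b_iz_i+e-\one\,.
\end{equation}

\begin{definition}[$h_i$, $Q_l$ and $\gamma_l$]\label{def.gamma}
For $w\in\R^n_{\geq0}$ and $l\in\N^m$ we set
\[
h_i(w):=\min_{z\in\Newt(f_i)}\ip wz\,,\qquad
Q_l:=\sum_{i\in(m]}l_i\Newt(f_i)\,,
\]
where the sum is a Minkowski sum, and
\[
\boxed{\ \gamma_l(w)\ :=\ \min_{z\in Q_l}\ \ip{w}{(z-e+\one)_+}\ }\ .
\]
\end{definition}

The number $\gamma_l(w)$ is also the minimum of $\ip wv$ on the rational polyhedron of all $v\geq0$ with $v\geq z-e+\one$ for some $z\in Q_l$. Hence $\gamma_l$, like $h_i$, is the minimum of finitely many rational linear functions.

\begin{lemma}\label{lem.gamma}
For $w\in\R^n_{\geq0}$ and $l\in\N^m$,
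\begin{enumerate}[(i)]
\item $\gamma_0(w)=0$,
\item $\gamma_{l+\varepsilon_i}(w)\leq\gamma_l(w)+h_i(w)$,
\item $\ip wd-\sum_i(b_i+l_i)h_i(w)\geq-\gamma_l(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds as $Q_0=\{0\}$ and $e\geq\one$. Part (ii) follows from $(y+z)_+\leq y_++z$ for $z\geq0$. For part (iii), note that $y_+\geq y$ gives $\gamma_l(w)\geq\sum_il_ih_i(w)-\ip w{e-\one}$, while \eqref{eq.hyp} gives $\ip w{e-\one}\leq\ip wd-\sum_ib_ih_i(w)$.
\end{proof}

\section{Toric line bundles and logarithmic forms}\label{sec.tor}

This section is used only in the proof of Theorem~\ref{thm.main}. We begin with the one place where the degree bound enters. Reduced cohomology is taken with complex coefficients, and that of the empty set is concentrated in degree $-1$.

\begin{lemma}[Convexity]\label{lem.conv}
For $y\in\Z^n$ and $l\in\N^m$, the set $U:=\{\,w\in\R^n_{\geq0}:\gamma_l(w)<\ip wy\,\}$ satisfies
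\[
\tilde H^{k-1}(U)=0\qquad\text{for all }k\geq\max\{1,\Sigma l\}\,.
\]
\end{lemma}

\begin{proof}
We pass from the weights to the polytope, as in the description of toric cohomology in \cite{abkw}. The set
\[
W\ :=\ \{\,(w,z)\in\R^n_{\geq0}\times Q_l\ :\ \ip w{(z-e+\one)_+}<\ip wy\,\}
\]
is open in $\R^n_{\geq0}\times Q_l$, and its slices in both directions are convex. Hence both projections of $W$ onto their images are homotopy equivalences. Indeed, a partition of unity glues locally constant sections to a continuous section, and $W$ retracts to it along straight lines.

The first image is $U$. A point $z$ lies in the second image if and only if $(z_j-e_j+1)_+<y_j$ for some $j$. With $J:=\{\,j: y_j\geq1\,\}$, this image is therefore
\[
O\ :=\ \bigcup_{j\in J}\{\,z\in Q_l: z_j<y_j+e_j-1\,\}\,.
\]

Suppose that $|J|>\Sigma l$. A point $z\in Q_l\setminus O$ would satisfy $z_j\geq e_j$ for all $j\in J$, although $\sum_jz_j/e_j\leq\Sigma l$ by Definition~\ref{def.e}. So $O=Q_l$, which is contractible.

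Otherwise, $O$ is a union of at most $k$ relatively open convex sets. By the nerve theorem, it is homotopy equivalent to a simplicial complex on at most $k$ vertices. Such a complex is a full simplex or has dimension less than $k-1$. In both cases $\tilde H^{k-1}$ vanishes.
\end{proof}

We now choose a unimodular fan with support $\R^n_{\geq0}$ on whose cones all the $h_i$, and all the $\gamma_l$ with $\Sigma l\leq n$, are linear. It defines a smooth toric variety $M$ with a proper map $\pi\colon M\to\C^n$ that is the identity on the torus $T:=(\C\setminus\{0\})^n$; see \cite[Theorems 11.1.9 and 3.4.11]{cls}. The boundary $B:=M\setminus T$ is a simple normal crossing divisor, with one component $B_w$ for each primitive ray generator $w$ of the fan. The monomial $x^\delta$ has order $\ip w\delta$ along $B_w$.

Each maximal cone gives a chart $\C^n\subseteq M$, and these charts cover $M$. As $h_i$ is linear on the cone, $f_i$ is, on this chart, a monomial times a polynomial that does not vanish at the origin. Thus $f_i$ has order $h_i(w)$ along $B_w$. Moreover, if $Z$ is the closure in $M$ of $\{\,x\in T:f_1(x)\dotsm f_m(x)=0\,\}$, then
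\begin{equation}\label{eq.origin}
\text{$Z$ does not contain the origin of any chart.}
\end{equation}

Unless stated otherwise, sheaves are analytic. We write
\[
\theta_j:=x_j\frac{\partial}{\partial x_j}\,,\qquad
\xi_j:=\frac{\dd x_j}{x_j}\,,\qquad
\omega:=\xi_1\wedge\dots\wedge\xi_n\,.
\]
The products $\xi_S:=\bigwedge_{j\in S}\xi_j$ form an $\cO_M$-basis of the complex $\Omega^\bullet(\log B)$ of forms with logarithmic poles along $B$.

\begin{definition}[$\cL_l$]
For $\Sigma l\leq n$, let $\cL_l$ be the line bundle of those meromorphic functions on $M$ that are holomorphic on $T$ and have order at least $-\gamma_l(w)$ along each $B_w$.
\end{definition}

The operators $\theta_j$ preserve $\cL_l$, as they are tangent to $B$. Each monomial of $\theta_jf_i$ occurs in $f_i$. Hence the three parts of Lemma~\ref{lem.gamma} give
\begin{equation}\label{eq.L}
\cL_0=\cO_M\,,\qquad
f_i\,\cL_{l+\varepsilon_i}+(\theta_jf_i)\,\cL_{l+\varepsilon_i}\subseteq\cL_l\,,\qquad
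x^df^{-b-l}\in H^0(M\setminus Z,\cL_l)\,,
\end{equation}
where $f^a:=\prod_if_i^{a_i}$.

\begin{theorem}[Vanishing]\label{thm.van}
For $\Sigma l\leq n$ and $k\geq\max\{1,\Sigma l\}$,
\[
\boxed{\ H^k(M,\cL_l)=0\ }\ .
\]
\end{theorem}

\begin{proof}
Consider first the algebraic line bundle $\cO(\sum_w\lfloor\gamma_l(w)\rfloor B_w)$. Its cohomology is graded by $\Z^n$. By \cite[Theorem~9.1.3]{cls}, the part of $H^k$ of degree $-y$ is $\tilde H^{k-1}(\Delta_y)$. Here $\Delta_y$ is the simplicial complex that the fan induces on the ray generators $w$ with $\ip wy>\lfloor\gamma_l(w)\rfloor$. As $\ip wy$ is an integer, these are the generators in the set $U$ of Lemma~\ref{lem.conv}.

The function $\ip wy-\gamma_l(w)$ is linear on each cone. So we can deform $U$ onto $\Delta_y$ by shrinking the coefficients of all other generators to zero and then rescaling. By Lemma~\ref{lem.conv}, the algebraic group $H^k$ vanishes.

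Since $\C^n$ is affine, the algebraic sheaf $R^k\pi_*\cL_l$ is zero. Higher direct images of coherent sheaves under proper maps commute with analytification \cite[XII, Th\'eor\`eme~4.2]{sga}, so the analytic one is zero as well. As $\C^n$ is Stein, Cartan's Theorem~B gives $H^k(M,\cL_l)=H^0(\C^n,R^k\pi_*\cL_l)=0$.
\end{proof}

Next we show that the class of $\omega$ can be moved away from $Z$. Let $\iota\colon M\setminus Z\to M$ be the inclusion and $\iota_!$ the extension by zero. The proof uses a resolution of $Z$, but we need no bound on its complexity.

\begin{theorem}[Lifting]\label{thm.lift}
There is a class in $\HH^n\bigl(M,\iota_!\iota^*\Omega^\bullet(\log B)\bigr)$ whose restriction to $T\setminus Z$ is the de~Rham class of $\omega$.
\end{theorem}

\begin{proof}
By Hironaka's theorem \cite[Theorem~3.21]{kol}, there are a smooth variety $\tilde M$ and a proper birational map $\mu\colon\tilde M\to M$ with the following properties. It is an isomorphism over $M\setminus Z$, the set $E:=\mu^{-1}(B\cup Z)$ is a simple normal crossing divisor, and $E':=\mu^{-1}(Z)$ is a union of components of $E$. The form $\mu^*\omega$ has at most logarithmic poles along $E$.

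We claim that it has no pole along a component $E_0$ of $E'$. Take a chart that meets $\mu(E_0)$, with coordinates $y_1,\dots,y_n$. Let $y_1,\dots,y_r$ be those that vanish identically on $\mu(E_0)$. By \eqref{eq.origin}, $\dim\mu(E_0)<n-r$. We have
\[
\omega\ =\ \pm\,\frac{\dd y_1}{y_1}\wedge\dots\wedge\frac{\dd y_r}{y_r}\wedge\beta\,,
\]
where the $(n-r)$-form $\beta$ is holomorphic near a general point of $\mu(E_0)$. Near a general point of $E_0=\{s=0\}$, the pullback of the first $r$ factors is $\frac{\dd s}s\wedge\alpha+\alpha'$ with holomorphic $\alpha,\alpha'$. So the residue of $\mu^*\omega$ is $\pm(\alpha\wedge\mu^*\beta)|_{E_0}$. It vanishes, since $\mu^*\beta|_{E_0}=0$ for reasons of dimension. This proves the claim.

Thus $\mu^*\omega$ is a global section of the top term of the complex
\[
\cA^\bullet\ :=\ \Omega^\bullet_{\tilde M}(\log E)(-E')\,,
\]
and it defines a class in $\HH^n(\tilde M,\cA^\bullet)$.

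It is well known that $\cA^\bullet$ is exact at every point of $E'$ (compare \cite[\S2]{ev}). To see this, take coordinates $s_1,\dots,s_n$ adapted to $E$ with $\{s_1=0\}\subseteq E'$. By Cartan's formula, the Lie derivative along $s_1\partial/\partial s_1$ is homotopic to zero on the stalk of $\cA^\bullet$. In the logarithmic frame, it multiplies each monomial $s^a$ by $a_1$. Only monomials with $a_1\geq1$ occur, so it is also bijective, and the stalk is exact.

Hence $\cA^\bullet$ is quasi-isomorphic to the extension by zero of its restriction to $\tilde M\setminus E'=M\setminus Z$. As $\mu$ is proper, it follows that $R\mu_*\cA^\bullet\cong\iota_!\iota^*\Omega^\bullet(\log B)$. This isomorphism is the identity over $M\setminus Z$, so our class has the required restriction.
\end{proof}

It remains to connect the two theorems. Take commuting symbols $u_1,\dots,u_m$ of degree $0$, and anticommuting symbols $\tau_1,\dots,\tau_m$ of degree $1$ in addition to the $\xi_j$. Consider the formal power series in $u$, $\xi$ and $\tau$ whose coefficients $g$ are meromorphic functions on $M$. On them we define a graded derivation $\partial$ by
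\[
\partial g:=\sum_j(\theta_jg)\,\xi_j\,,\qquad
\partial u_i:=(f_i+u_i)\,\tau_i-\partial f_i\,,\qquad
\partial\xi_j:=\partial\tau_i:=0\,.
\]
With $t_i:=f_i+u_i$ we have $\partial t_i=t_i\tau_i$, and therefore $\partial^2=0$. One should think of $t_i$ as a new coordinate, of $\tau_i$ as $\dd t_i/t_i$, and of $u=0$ as the graph $t=f(x)$. We twist this differential and set
\[
\nabla\ :=\ \partial+\Bigl(\sum_ib_i\tau_i-\sum_jd_j\xi_j\Bigr)\wedge\ .
\]
Then $\nabla^2=0$. For a product $\eta=\xi_S\tau_I$ we have, explicitly,
\begin{equation}\label{eq.nabla}
\begin{split}
\nabla(g\,u^l\eta)\ =\ &\Bigl(\sum_j(\theta_jg-d_jg)\,\xi_j+\sum_i(b_i+l_i)\,g\,\tau_i\Bigr)u^l\eta\\
&+\sum_il_i\,g\,\Bigl(f_i\tau_i-\sum_j(\theta_jf_i)\,\xi_j\Bigr)u^{l-\varepsilon_i}\eta\,.
\end{split}
\end{equation}
Give $u^l\xi_S\tau_I$ the \emph{weight} $\Sigma l+|S|+|I|$. As $\nabla$ does not lower weights, we may compute modulo all terms of weight greater than $n$.

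\begin{definition}[The graph complex]
For $0\leq k\leq n$ we set
\[
\cK^k\ :=\ \bigoplus_{|S|+|I|=k}\ \ \bigoplus_{\Sigma l\leq n-k}\cL_l\,u^l\xi_S\tau_I\,.
\]
By \eqref{eq.L} and \eqref{eq.nabla}, $(\cK^\bullet,\nabla)$ is a complex of sheaves on $M$.
\end{definition}

\begin{lemma}[Inversion]\label{lem.inv}
There are maps of complexes
\[
\sigma\colon\Omega^\bullet(\log B)\to\cK^\bullet\ \text{ over }M\setminus Z\,,\qquad
\rho\colon\cK^\bullet\to\Omega^\bullet\ \text{ over }T\setminus Z\,,
\]
such that $\rho\sigma$ is the identity over $T\setminus Z$, and
\begin{equation}\label{eq.rho}
\rho(g\,\xi_S\tau_I)\ =\ x^{-d}f^b\,g\ \xi_S\wedge\bigwedge_{i\in I}\frac{\dd f_i}{f_i}\,.
\end{equation}
\end{lemma}

\begin{proof}
The series
\[
x^dt^{-b}\ =\ \sum_{l\in\N^m}\ \prod_i\binom{-b_i}{l_i}\ x^df^{-b-l}\,u^l
\]
is annihilated by $\nabla$. Let $\sigma$ be multiplication by this series, followed by truncation. Then $\nabla\sigma=\sigma\dd$, and $\sigma$ takes values in $\cK^\bullet$ by the last part of \eqref{eq.L}.

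The substitution $u_i\mapsto0$, $\tau_i\mapsto\dd f_i/f_i$ kills all terms of weight greater than $n$, as there are no nonzero forms of degree greater than $n$. It sends $\partial u_i$ to $0$, and so it carries $\partial$ to $\dd$. Let $\rho$ be this substitution, followed by multiplication by $x^{-d}f^b$. Then $\rho\nabla=\dd\rho$, and $\rho\sigma$ is multiplication by $x^{-d}f^b\cdot x^df^{-b}=1$.
\end{proof}

\section{Nonvanishing coefficients -- the main results}\label{sec.main}

The main theorem is slightly stronger than announced, as one factor needs no surcharge.

\begin{theorem}[Coefficient theorem]\label{thm.main}
Let $f_1,\dots,f_m\in\F[X]$ be nonzero polynomials with degree bound $e$, let $z_i\in\Newt(f_i)$, and let $p_1,\dots,p_m$ be positive integers. If $d\in\N^n$ satisfies
\[
d\ \geq\ p_1z_1+\sum_{i=2}^m(p_i+1)z_i+e-\one\,,
\]
then
\[
\boxed{\ \bigl(f_1^{p_1}\dotsm f_m^{p_m}\bigr)_\delta\neq0\quad\text{for some }\delta\leq d\ }\ .
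\]
\end{theorem}

\begin{proof}
The coefficients of the $f_i$ generate a field that embeds into $\C$, so we may assume that $\F=\C$. Set $b_1:=p_1$, and $b_i:=p_i+1$ for $i\geq2$. Then \eqref{eq.hyp} holds and Section~\ref{sec.tor} applies.

The map $\sigma$ induces a map of complexes $\iota_!\iota^*\Omega^\bullet(\log B)\to\iota_!\iota^*\cK^\bullet\to\cK^\bullet$ on $M$. Let $c\in\HH^n(M,\cK^\bullet)$ be the image of the class from Theorem~\ref{thm.lift}. By Lemma~\ref{lem.inv},
\begin{equation}\label{eq.class}
\rho(c|_{T\setminus Z})\ =\ [\omega]\ \in\ H^n(T\setminus Z,\C)\,.
\end{equation}

For $1\leq k\leq n$, the sheaf $\cK^{n-k}$ is a direct sum of line bundles $\cL_l$ with $\Sigma l\leq k$. Hence $H^k(M,\cK^{n-k})=0$ by Theorem~\ref{thm.van}. The hypercohomology spectral sequence now shows that $c$ is represented by a global section of $\cK^n$, say
\[
\sum_{|S|+|I|=n}g_{S,I}\,\xi_S\tau_I\qquad\text{with}\qquad g_{S,I}\in H^0(M,\cO_M)\,.
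\]
We may assume that $\tau_1$ does not occur here. Indeed, let $\eta$ be a product of $n-1$ symbols other than $\tau_1$, and let $g\in H^0(M,\cO_M)$. By \eqref{eq.nabla}, the coboundary $\nabla(g\eta)$ is $b_1g\,\tau_1\eta$ plus terms without $\tau_1$, and $b_1\neq0$.

As $\pi$ is proper, the functions $g_{S,I}|_T$ are locally bounded on $\C^n$, and so they extend to entire functions. We insert them into \eqref{eq.rho} and use $\dd f_i=\sum_j(\theta_jf_i)\,\xi_j$. Each of $f_2,\dots,f_m$ occurs at most once in a denominator, and $f_1$ does not occur in any. With $F:=f_1^{p_1}\dotsm f_m^{p_m}$, Equation~\eqref{eq.class} therefore becomes
\[
[\,x^{-d}FG\,\omega\,]\ =\ [\omega]\qquad\text{for some entire function }G\,.
\]

By \eqref{eq.origin}, the set $T\setminus Z$ contains a compact torus $\{|x_1|=r_1,\dots,|x_n|=r_n\}$, close to the origin of a chart. Integration over this torus extracts the constant terms, and we obtain
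\begin{equation}\label{eq.one}
\sum_{\delta\leq d}F_\delta\,G_{d-\delta}\ =\ 1\,,
\end{equation}
where the $G_{d-\delta}$ are Taylor coefficients of $G$. Hence $F_\delta\neq0$ for some $\delta\leq d$.
\end{proof}

For grids we obtain the following form of the Nullstellensatz. Its hypothesis refers only to the supports of the single constraints.

\begin{corollary}[Nullstellensatz without coefficients]\label{cor.cn}
Let $P_1,\dots,P_m\in\F[X]$ be nonconstant polynomials of degree at most $D$, let $z_i\in\Newt(\bar P_i)$, and let $C_i\subseteq\F$ be sets of $p_i\geq1$ forbidden values. If $\X$ is a $d$-grid with
\[
d\ \geq\ \sum_{i\in(m]}(p_i+1)z_i+(D-1)\one\,,
\]
then
\[
\boxed{\ \exists\,x\in\X\colon\quad P_1(x)\notin C_1\,,\ \dots\,,\ P_m(x)\notin C_m\ }\ .
\]
\end{corollary}

\begin{proof}
The polynomial $P:=\prod_i\prod_{c\in C_i}(P_i-c)$ has the leading form $\prod_i\bar P_i^{\,p_i}$. By Theorem~\ref{thm.main}, with $e=D\one$, this form has a monomial $X^\delta$ with $\delta\leq d$. Now \eqref{eq.cn} applies.
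\end{proof}

We recover the theorem of Wu and Yang \cite[Theorem~1.2]{wy} as follows. There, the $f_i$ are linear forms, $N(I)$ is the set of variables that occur in the $f_i$ with $i\in I$, and the function
\[
I\ \longmapsto\ \sum_{j\in N(I)}d_j-\sum_{i\in I}(p_i+1)
\]
is assumed to be at least $-1$. This function is submodular and vanishes at $I=\varnothing$. So the sets on which it equals $-1$ are closed under intersection, and they all contain one index, say $1$. Hall's theorem then provides points $z_i$ as required in Theorem~\ref{thm.main}, with $e=\one$.

\section{First applications and a Hall criterion}\label{sec.app}

To use Corollary~\ref{cor.cn}, we distribute each constraint over its leading monomials so that no variable receives too much. Linear programming duality gives a combinatorial condition under which this is possible. For $I\subseteq(m]$, let $\kappa(I)$ be the least number of variables that meet all the monomials of all the $\bar P_i$ with $i\in I$. The condition resembles Haxell's condition for matchings in hypergraphs \cite{hax}.

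\begin{theorem}[Hall criterion]\label{thm.hall}
Let $P_i$, $C_i$, $p_i$ and $D$ be as in Corollary~\ref{cor.cn}, and let $\X$ be a grid with sides of size $q>D$. If
\[
\boxed{\ \kappa(I)\ \geq\ \frac{D}{q-D}\sum_{i\in I}(p_i+1)\quad\text{for all }I\subseteq(m]\ }\ ,
\]
then some $x\in\X$ satisfies $P_i(x)\notin C_i$ for all $i$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor.cn}, it suffices to find a point $z\leq(q-D)\one$ in the polytope $\sum_i(p_i+1)\Newt(\bar P_i)$. If there is none, then a separating hyperplane gives a $w\geq0$ with
\begin{equation}\label{eq.sep}
\sum_i(p_i+1)h_i(w)\ >\ (q-D)\,\Sigma w\,,
\end{equation}
where $h_i$ now refers to $\bar P_i$. For $t>0$ set $I_t:=\{\,i:h_i(w)\geq t\,\}$ and $J_t:=\{\,j:Dw_j\geq t\,\}$. If $i\in I_t$, every monomial of $\bar P_i$ has degree at most $D$ and $w$-weight at least $t$, so it contains a variable from $J_t$. Thus
\[
(q-D)\,|J_t|\ \geq\ (q-D)\,\kappa(I_t)\ \geq\ D\sum_{i\in I_t}(p_i+1)\,.
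\]
Integration over $t>0$ gives $(q-D)\,D\,\Sigma w\geq D\sum_i(p_i+1)h_i(w)$, contradicting \eqref{eq.sep}.
\end{proof}

Our first example concerns the nowhere-zero points of Alon and Tarsi \cite{at}. Call a polynomial map $(P_1,\dots,P_m)\colon\F^n\to\F^m$ with nonconstant components \emph{regular} if its leading forms are a regular sequence. This means that their common zero set, over the algebraic closure, has dimension $n-m$. For $m=n$, the regular linear maps are the invertible ones.

\begin{theorem}[Nowhere-zero points]\label{thm.nz}
Let $(P_1,\dots,P_m)$ be a regular map of degree at most $D$. Then every grid with sides of size $3D$ contains a point at which no $P_i$ vanishes. With sides of size $(p+2)D$, one can avoid $p$ given values in each component.
\end{theorem}

\begin{proof}
A homogeneous equation lowers the dimension of a cone by at most one. So the zero set of the $\bar P_i$ with $i\in I$ has dimension at most $n-|I|$. It contains a coordinate subspace of dimension $n-\kappa(I)$. Hence $\kappa(I)\geq|I|$, and Theorem~\ref{thm.hall} applies with $q=(p+2)D$.
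\end{proof}

In the list 1-2-3 problem, each vertex of a graph is colored by the sum of the weights of its edges, and lists of size $3$ suffice for a proper coloring \cite[Theorem~1.5]{wy}. We may now let each vertex use a symmetric polynomial of its own choice.

\begin{theorem}[Polynomial 1-2-3 theorem]\label{thm.123}
Let $G=(V,E)$ be a finite simple graph with minimum degree greater than $D\geq1$. For each $v\in V$, let $S_v$ be a symmetric polynomial of degree $D$ in the weights of the edges at $v$. From any lists of size $3D$ in $\F$, one can choose edge weights $x$ such that
\[
S_u(x)\neq S_v(x)\qquad\text{for all }uv\in E\,.
\]
\end{theorem}

\begin{proof}
Set $P_{uv}:=S_u-S_v$. As $\deg(v)>D$ and $S_v$ is symmetric, $S_v$ has monomials of degree $D$ that avoid $X_{uv}$. They do not occur in $S_u$, so they occur in $\bar P_{uv}$. Their barycenter has the entry $D/(\deg(v)-1)$ on each edge at $v$ other than $uv$. Let $z_{uv}$ be the mean of this point and the corresponding point for $u$. In $\sum_{uv}z_{uv}$, each edge receives $D/2$ from each of its ends. So Corollary~\ref{cor.cn} applies with $d=(3D-1)\one$.
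\end{proof}

A single factor is already of interest. Hilbert-space or positivity arguments are not needed to see that the support of a power has no large holes.

\begin{theorem}[Supports of powers]
Let $f\neq0$ be homogeneous of degree $D\geq1$, and let $k\geq1$. For every $y\in k\Newt(f)$, the power $f^k$ has a monomial $X^\delta$ with
\[
\delta_j<y_j+D\quad\text{for all }j\,,\qquad\text{and hence}\qquad\sum_j|\delta_j-y_j|<2nD\,.
\]
In particular, for fixed $f$, the number of terms of $f^k$ has the order $k^{\dim\Newt(f)}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.main} with $m=1$, $p_1=k$, $z_1=y/k$ and $d_j=\lceil y_j\rceil+D-1$. The second inequality follows from $\Sigma\delta=\Sigma y$. So balls of a fixed radius around the exponents of $f^k$ cover $k\Newt(f)$, which gives the lower bound for their number. The upper bound is the number of lattice points in $k\Newt(f)$.
\end{proof}

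\section{The tensor polynomial -- another application}\label{sec.ten}

Schauz \cite[Section~5]{sch} associates with a matrix a product of linear forms whose coefficients are permanents. The same can be done for an array $A=(a_{i,j_1,\dots,j_D})$ over $\F$, where $i\in(m]$ and $j_1,\dots,j_D\in(n]$.

\begin{definition}[Tensor polynomial and $\delta$-permanent]
The \emph{tensor polynomial} of $A$ is $f_1\dotsm f_m$, where
\[
f_i\ :=\ \sum_{j_1,\dots,j_D}a_{i,j_1,\dots,j_D}\,X_{1,j_1}\dotsm X_{D,j_D}\,.
\]
A \emph{selection} is a tuple $\varphi$ of maps $\varphi_1,\dots,\varphi_D\colon(m]\to(n]$. Its \emph{type} and its \emph{value} are
\[
|\varphi^{-1}|:=\bigl(|\varphi_k^{-1}(j)|\bigr)_{k,j}\qquad\text{and}\qquad
\pi_A(\varphi):=\prod_{i\in(m]}a_{i,\varphi_1(i),\dots,\varphi_D(i)}\,.
\]
The \emph{$\delta$-permanent} $\per_\delta(A)$ is the sum of the values of all selections of type $\delta$.
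\end{definition}

Expansion of the product shows that $\per_\delta(A)=(f_1\dotsm f_m)_\delta$. If $\delta$ is the type of a selection, we may form the cubical array of side $m$ that contains the $j$th slice of $A$ in direction $k$ exactly $\delta_{k,j}$ times. Its ordinary higher-dimensional permanent is $\per_\delta(A)\prod_{k,j}\delta_{k,j}!$\,.

\begin{theorem}[Permanent theorem]\label{thm.per}
For every selection $\varphi$,
\[
\boxed{\ \pi_A(\varphi)\neq0\quad\Longrightarrow\quad
\per_\delta(A)\neq0\ \text{ for some }\ \delta\leq2\,|\varphi^{-1}|+(D-1)\one\ }\ .
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.main}, with $z_i$ the exponent of $X_{1,\varphi_1(i)}\dotsm X_{D,\varphi_D(i)}$ and $e=D\one$.
\end{proof}

In particular, let $m=n$, and suppose that the diagonal entries $a_{i,i,\dots,i}$ are nonzero. Then we obtain a nonzero permanent by using each slice at most $D+1$ times. For $D=1$ this says that $(A\ A)$ has an $n\times n$ submatrix with nonzero permanent. That is the conjecture of Kahn and Tarsi in characteristic zero, in the stronger form due to Tarsi; see \cite{wy}.

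\section{Sharpness, other fields and small grids}\label{sec.sharp}

\begin{proposition}[Sharpness]
Let $\F=\C$, $D\geq1$ and $0<\epsilon\leq1$. Corollary~\ref{cor.cn} becomes false
\begin{enumerate}[(i)]
\item if $D-1$ is replaced by $D-1-\epsilon$, or
\item if the factors $p_i+1$ with $p_i=p$ are replaced by $p+1-\epsilon$, for any one value $p\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let each $\X_j$ consist of the $D$th roots of unity, so that $d=(D-1)\one$. The polynomial $P_1:=\sum_jX_j^D$ cannot avoid the value $n$ on $\X$. But $z_1:=(D/n)\one$ satisfies $2z_1\leq\epsilon\one$ for large $n$.

For (ii), take variables $X_i,Y_i$ for $i\in(r]$, and the grid
\[
x_i^D\in\{1,\dots,p+1\}\,,\qquad y_i^D\in\{1,2\}\,.
\]
Forbid the $p$ values $3,\dots,p+2$ for $P_i:=X_i^D+Y_i^D$. This leaves only $(x_i^D,y_i^D)=(1,1)$ and $(p+1,2)$. Hence the additional polynomial $P_0:=\sum_i(X_i^D-pY_i^D)$ cannot avoid the value $r(1-p)$.

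Let $z_i$ have the entries $Dp/(p+1)$ and $D/(p+1)$ at $X_i$ and $Y_i$. Then
\[
d\ =\ (p+1)\sum_{i\in(r]}z_i+(D-1)\one\,.
\]
The point $z_0:=\frac1r\sum_{i\in(r]}z_i$ lies in $\Newt(P_0)$. For $r\geq2/\epsilon$, the weakened hypothesis holds.
\end{proof}

Theorem~\ref{thm.main} fails in characteristic $\ell>0$, as $(X_1+\dots+X_n)^\ell$ has no squarefree monomial. For fixed $n$, $e$, $d$ and $p_1,\dots,p_m$, however, the theorem is a first-order statement about fields, since only finitely many supports can occur. By compactness, it holds in all sufficiently large characteristics. Our proof gives no useful bound here. In a fixed odd characteristic, Keevash \cite{kee} has proved a permanent theorem for linear forms under a rank condition. The sharp version of it \cite[Conjecture~6.1]{wy} is not settled by our method.

The term $D-1$ makes Corollary~\ref{cor.cn} empty on grids with sides of size at most $D$. Part (i) above shows that this is unavoidable in general, but that example uses high powers of single variables. We expect that multilinear constraints behave better:

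\begin{conjecture}
For every $D$ there is a constant $K_D$ with the following property. If $P_1,\dots,P_m\in\F[X]$ are nonconstant multilinear polynomials of degree at most $D$, and $z_i\in\Newt(\bar P_i)$, then
\[
\boxed{\ K_D\,(z_1+\dots+z_m)\leq\one\quad\Longrightarrow\quad(P_1\dotsm P_m)|_{\{0,1\}^n}\not\equiv0\ }\ .
\]
\end{conjecture}

\end{document}
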